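\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\sm}{\setminus}

\title{Topological finiteness for flag triangulations of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The invariant $\gamma_2$ of a flag triangulation counts its edges in excess of those forced by its number of vertices. We show that, in every dimension, only finitely many PL homeomorphism types of closed manifolds have flag triangulations with $\gamma_2$ below a given bound. In fact, the least value of $\gamma_2$ and the triangulation complexity are each bounded by a polynomial in the other.
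\end{abstract}

\maketitle

\section{Introduction}

A simplicial complex is \emph{flag} if any set of pairwise adjacent vertices spans a simplex. If $L$ is a flag triangulation of a closed $(d-1)$-manifold, with $f_i$ simplices of dimension $i$, set
\[ \gamma_2(L)=f_1-(2d-3)f_0+2d(d-2). \]
(Manifolds in this paper are connected, and we allow homology manifolds over $\mathbb Z/2$. So every triangulation of a topological manifold is covered, whether or not it is combinatorial.) This number is an entry of Gal's $\gamma$-vector \cite{Gal}. It is the flag counterpart of $g_2=f_1-df_0+\binom{d+1}{2}$, about which there are three basic theorems. Barnette \cite{Barnette} proved that $g_2\geq0$. Walkup \cite{Walkup} and Kalai \cite{Kalai} determined when $g_2=0$. Swartz \cite{Swartz} proved that, in each dimension, an upper bound on $g_2$ allows only finitely many PL manifolds.

The flag versions of these theorems have proved much harder. Davis and Okun \cite{DavisOkun} showed that $\gamma_2\geq0$ for flag 3-spheres, and Lutz and Nevo \cite{LutzNevo} conjectured a description of the flag spheres with $\gamma_2=0$. The recent preprint \cite{SingerGal} establishes the inequality and this conjecture for homology spheres of all dimensions. As for positive values, Bibby, Odesky, Wang, Wang, Zhang and Zheng \cite{Bibby} conjectured that $\gamma_2$ is at least $16$ times the first Betti number for 3-manifolds. Swartz's theorem gives no information here, since $g_2=\gamma_2+(d-3)(f_0-3d/2)$ grows with the number of vertices. In this paper, we prove the flag version of the finiteness theorem in all dimensions.

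\begin{theorem}\label{Thm:Finite}
For any $d\geq4$ and any $b$, only finitely many PL homeomorphism types of closed $(d-1)$-manifolds have a flag triangulation $L$ with $\gamma_2(L)\leq b$.
\end{theorem}

For surfaces, the corresponding statement is clear, because then $\gamma_2=3(2-\chi)$.

Our proof is quantitative. Let $\gamma(M)$ be the least value of $\gamma_2$ over all flag triangulations PL homeomorphic to $M$. The \emph{triangulation complexity} $\Delta(M)$ is the least number of $(d-1)$-simplices from which $M$ can be assembled, up to PL homeomorphism, by affinely gluing codimension one faces in pairs.

\begin{theorem}\label{Thm:Complexity}
For each $d\geq4$, there is a constant $c_d$ such that every closed triangulated $(d-1)$-manifold $M$ satisfies
\[ \frac{\gamma(M)}{d^2(d!)^2}\leq\Delta(M)\leq(\gamma(M)+2)^{c_d}. \]
\end{theorem}

Behind these results is a bound on the triangulations themselves. A \emph{square} is an induced 4-cycle. An edge is \emph{admissible} if it lies in no square; these are the edges whose contraction keeps the complex flag. A flag triangulation is \emph{minimal} if it has no admissible edge. By a \emph{hypersphere}, we mean a full subcomplex isomorphic to the octahedral $(d-2)$-sphere.

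\begin{theorem}\label{Thm:Minimal}
For each $d\geq4$, there is a constant $c'_d$ with the following property. Let $L$ be a flag triangulation of a closed $(d-1)$-manifold, with $\alpha$ admissible edges. Suppose that every hypersphere separates $L$. Then $L$ has at most $(\gamma_2(L)+\alpha+2)^{c'_d}$ vertices.
\end{theorem}

The hypothesis holds whenever $H^1(L;\mathbb Z/2)=0$. A surface has only finitely many minimal flag triangulations \cite{MalnicNedela}, whereas each sphere of dimension at least three has infinitely many \cite{AOS}. Theorem~\ref{Thm:Minimal} shows that only finitely many of them have any given value of $\gamma_2$. The conjecture of Lutz and Nevo says that only the octahedral sphere has the value zero.

An important ingredient is the following estimate, which implies that all but boundedly many vertex links have $\gamma_2=0$.

\begin{theorem}\label{Thm:Links}
For each $d\geq3$, there is a constant $c''_d$ such that every flag triangulation $L$ of a closed $(d-1)$-manifold satisfies
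\[ \sum_{v}\gamma_2(\lk v)\leq c''_d\,\gamma_2(L)^2, \]
where the sum is over the vertices of $L$.
\end{theorem}

The overall plan is the one used for $g_2$ in \cite{Walkup, Kalai, Swartz}: show that most links are extremal, and use extremal links to find a sphere along which to cut. For $g_2$, the first part comes from the rigidity of frameworks. We replace this by a sweep across the manifold, in which each step accounts for a non-negative part of $\gamma_2$ and the steps that account for nothing can be described exactly. There is also a new phenomenon. Suspension preserves $\gamma_2$, and so $L$ may contain large regions that are suspensions. These are dealt with by induction on the dimension. The case $d=4$ relies on the $\ell^2$-homology calculations of Davis and Okun. We do not use \cite{SingerGal}. Instead, we reprove the inequality $\gamma_2\geq0$ and analyse its equality case, because we need local versions of both.

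The paper is arranged as follows. Section~\ref{Sec:Hyperspheres} describes cutting along hyperspheres and contracting edges. Section~\ref{Sec:Domains} introduces the sweep, and Section~\ref{Sec:Links} uses it to prove Theorem~\ref{Thm:Links}. In Section~\ref{Sec:Tight}, we study the parts of a manifold where the links are extremal. In Section~\ref{Sec:Regions}, we bound the size of a region in which no cut or contraction is available. The remaining theorems are proved in Section~\ref{Sec:Finiteness}.

\section{Hyperspheres and admissible edges}\label{Sec:Hyperspheres}

In this section, we fix notation and describe the two operations that simplify a flag triangulation.

Homology has coefficients in $\mathbb Z/2$. A \emph{flag manifold} of dimension $d-1\geq1$ is a finite connected flag complex $L$ in which the link of each non-empty simplex $\sigma$ has the homology of a sphere of dimension $d-1-|\sigma|$. It is a \emph{flag sphere} if $L$ also has the homology of $S^{d-1}$. We count $S^0$ and the empty complex as flag spheres. Links are then flag spheres, and are full subcomplexes. We often use the fact that no proper subcomplex of a flag manifold has homology in the top dimension. Throughout,
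\[ k=2d-3. \]

The vertex set of $L$ is $V$, and we identify a subset of $V$ with the full subcomplex that it spans. For $A\subset V$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $N[A]=A\cup N(A)$. Two sets are \emph{distant} if they are disjoint and no edge joins them. Let $B_j(v)$ be the set of vertices within distance $j$ of $v$. For distinct non-adjacent vertices $x$ and $z$, set
\[ \Lambda(x,z)=\lk x\cap\lk z. \]
If $\Lambda(x,z)=\lk x$, then $L$ is the suspension of $\lk x$, with \emph{poles} $x$ and $z$.

Let $O_j$ be the join of $j$ copies of $S^0$, so that a hypersphere is a full copy of $O_{d-1}$. A hypersphere is \emph{trivial} if it is the link of a vertex, and such a vertex is \emph{octahedral}. If a vertex is adjacent to all of a hypersphere, then this hypersphere is its link. We say that $L$ is \emph{prime} if all its hyperspheres are trivial.

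\begin{lemma}\label{Lem:Basic}
Let $L$ be a flag manifold of dimension $d-1$.
\begin{enumerate}
\item For each vertex $v$, the set $V\sm N[v]$ is non-empty and connected, and contains a common neighbour of each simplex of $\lk v$.
\item If $L$ is a sphere and $V\sm A$ is disconnected, then $|A|\geq2d-2$, with equality only if $A$ is a hypersphere.
\item If $L$ is a sphere and $O$ is a hypersphere, then $V\sm O$ has two components, called its \emph{sides}. For each simplex $\tau$ of $O$, they meet $\lk\tau$ in the two components of $\lk\tau\sm O$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complement of a full subcomplex deformation retracts to the full subcomplex on the other vertices. Since $N[v]$ is a cone, duality gives the first part of (1). Each facet of $\lk v$ lies in a second facet of $L$, whose extra vertex is outside $N[v]$ because $L$ is flag.

A flag complex with $\widetilde H_{j-1}\neq0$ has at least $2j$ vertices, with equality only for $O_j$ \cite{Gal, Meshulam}. Together with Alexander duality, this gives (2).

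In (3), Alexander duality gives two components, both in $L$ and in $\lk\tau$. The sum of the facets meeting one side has non-zero boundary, which lies in $O$ and so equals $O$. Hence each facet of $O$ has a common neighbour in each side, and (3) follows.
\end{proof}

The next operation reverses a flag connected sum or handle addition; compare \cite{Walkup, Bibby}.

\begin{lemma}\label{Lem:Cut}
Let $O$ be a hypersphere in a flag manifold $L$, where either $d\geq4$ or $L$ is a sphere. Cut $L$ along $O$ and cone off the two copies of $O$. If $O$ separates, the result is two flag manifolds $L_1$ and $L_2$ with $\gamma_2(L_1)+\gamma_2(L_2)=\gamma_2(L)$, and these are spheres if $L$ is. Otherwise, the result is one flag manifold, and $\gamma_2$ drops by $2d(d-2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Basic}(3), the components of $\lk\tau\sm O$, as $\tau$ ranges over the non-empty simplices of $O$, define a double cover of $O$. This is trivial, since $O$ is simply connected or $L$ is a sphere. So $O$ is two-sided, and every simplex that meets $O$ without lying in it does so from a definite side. Thus the cut is defined. In a flag sphere, the union of a hypersphere and one side is acyclic, by Alexander duality, and so coning off the hypersphere gives the homology of a sphere. Applying this to links shows that the new complex is a homology manifold. It also gives the statement about spheres.

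A clique containing a cone vertex spans a simplex, as $O$ is full. Any other clique meets at most one copy of $O$. It projects to a simplex of $L$, which lifts to a simplex spanned by the clique. So the new complex is flag. Finally, $f_0$ rises by $2d$ and $f_1$ rises by $2d(d-1)$, so $f_1-kf_0$ falls by $2d(d-2)$.
\end{proof}

\begin{lemma}\label{Lem:Pieces}
Let $d\geq4$, and let $L\not\cong O_d$ be a flag manifold in which every hypersphere separates. Then repeated cutting decomposes $L$ into a tree of \emph{pieces} with the following properties.
\begin{enumerate}
\item Each piece has one cone vertex for each incident edge of the tree. These are octahedral and pairwise non-adjacent.
\item Each piece is prime or is the join of $O_{d-2}$ with a cycle. No piece is $O_d$.
\item If an admissible edge of a piece does not lie in $N[c]$ for any cone vertex $c$, then it is an admissible edge of $L$, and belongs to no other piece.
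\end{enumerate}
\end{lemma}

\begin{proof}
Cut along non-trivial hyperspheres containing no cone vertex, for as long as possible. Each is a hypersphere of $L$, and so separates, with at least two vertices on each side. Thus $f_0-2d$ is positive for each piece. It is additive, so the process stops, and (1) holds.

Suppose that a piece has a non-trivial hypersphere. This has the form $\{c,c'\}*Q$, where $c$ is a cone vertex and $Q\cong O_{d-2}$. The common neighbours of $Q$ lie on a cycle $Y$, the link of a facet of $Q$. If a cone vertex is among them, then so are both its neighbours on $Y$. In particular, there are at least four of them. If they do not fill $Y$, take two of them, $s$ and $s'$, at the ends of a gap. Then $\{s,s'\}*Q$ is a hypersphere with no cone vertex. It is therefore the link of a vertex, which is a common neighbour of $Q$ adjacent to $s$ and $s'$. This leaves room for only three common neighbours, a contradiction. So the piece is $Q*Y$, which proves (2).

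For (3), reattach the branches of the tree to the piece one at a time. Consider the branch at $c$. The edge is $xy$ with $x\notin N[c]$, so it does not lie in this branch. If attaching the branch creates a square $xyzt$, then $z$ is a new vertex and $y,t\in N(c)$. But then $xyct$ was already a square.
\end{proof}

\begin{lemma}\label{Lem:Contract}
Let $xy$ be an admissible edge of a flag manifold, where $\lk x$ is a PL sphere. Contracting $x$ onto $y$ retriangulates the ball $N[x]$, keeping its boundary fixed. The result is a flag manifold, and $\gamma_2$ does not increase.
\end{lemma}

\begin{proof}
The contraction replaces $N[x]$ by $y*(\lk x\sm y)$. This is a PL ball with boundary $\lk x$ \cite[Corollary~3.13]{RourkeSanderson}. Since the complex is flag, this ball meets the rest of it only in $\lk x$. The result is flag because $xy$ is admissible \cite[proof of Corollary~6.2]{LutzNevo}. One vertex is lost, and so are $1+|\lk xy|\geq k$ edges.
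\end{proof}

\section{Domains and their excess}\label{Sec:Domains}

We now describe the sweep. It starts at a vertex, and the part of the manifold that it has not yet reached is a union of sets of the following kind.

\begin{definition}
A \emph{domain} in a flag manifold $L$ is a non-empty connected set $C\subset V$ with $N[C]\neq V$. Let $e(C)$ be the number of edges with at least one end in $C$. The \emph{excess} of $C$ is
\[ \delta(C)=e(C)-k(|C|-1)-|N(C)|. \]
\end{definition}

Thus, contracting $C$ to a point removes $k(|C|-1)+\delta(C)$ edges from the 1-skeleton. When $d=2$, a domain is an arc in a cycle and has excess zero. For the rest of this section, $d\geq3$. A direct count gives, for any vertex $p$,
\begin{equation}\label{Eqn:Root}
\gamma_2(L)=\delta(V\sm N[p])+\gamma_2(\lk p).
\end{equation}

\begin{definition}
A \emph{step} is a triple $(C,u,X)$, where $C$ is a domain, $u\in N(C)$ has a neighbour $a\notin N[C]$, and $X$ is a component of $C\cap N(u)$. Its \emph{pockets} are the components $C_1,\dots,C_m$ of $C\sm X$. Its \emph{cost} is $\delta(C)-\sum_i\delta(C_i)$.
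\end{definition}

Every domain admits a step, because $L$ is connected. Fix a step. The pockets are domains of $L$, each adjacent to $X$. No vertex of a pocket is adjacent to both $u$ and $X$. The set $X$ is a domain of $\lk u$, and we write $\delta_u(X)$ for its excess there. Set
\[ W=N(X)\sm(C\cup N[u]),\qquad T_i=(N(C_i)\cap N[X])\sm\{u\}. \]
For a vertex or edge $\sigma$ of $X$, let $\Out(\sigma)=\lk\sigma\sm N[u]$. This is non-empty and connected, by Lemma~\ref{Lem:Basic}(1). Each of its vertices lies in $W$ or in a pocket.

Consider the bipartite graph on $X\cup W$ formed by the edges between $X$ and $W$. Call its components \emph{classes}. Let $c$ be their number, and let $\beta$ be the first Betti number of this graph. Form a second bipartite graph by joining the pocket $C_i$ to each class that meets $T_i\cap X$. Let $c_i$ be the number of such classes. The second graph is connected, since $X$ is connected and $\Out(\sigma)\neq\emptyset$ for each edge $\sigma$ of $X$. So its first Betti number is $\beta'=\sum_i(c_i-1)-(c-1)$. Finally, set
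\[ r_i=|T_i|-c_i\geq|T_i\sm X|. \]

\begin{lemma}\label{Lem:Cost}
The cost of the step is at least $\delta_u(X)+\beta+\beta'+\sum_i(r_i-k+1)$.
\end{lemma}

\begin{proof}
Let $Q_0=N(X)\cap N(u)$. Then $N(X)\cap N(C)$ is the disjoint union of $\{u\}$, $Q_0$ and $W$. An edge meeting $C$ either meets a pocket, lies in $\lk u$, joins $X$ to $u$, or joins $X$ to $W$. Counting these in turn,
\begin{align*}
e(C)={}&\sum_i\big(\delta(C_i)+k(|C_i|-1)+|N(C_i)|\big)\\
&+\big(\delta_u(X)+(k-2)(|X|-1)+|Q_0|\big)+|X|+\big(\beta+|X|+|W|-c\big).
\end{align*}
Also $|N(C)|\leq1+|Q_0|+|W|+\sum_i|N(C_i)\sm N[X]|$. Hence the cost is at least $\delta_u(X)+\beta+\sum_i(|T_i|-k)-(c-1)$, which is the stated quantity.
\end{proof}

Say that a vertex or edge $\sigma$ of $X$ is \emph{covered} by the pocket $C_i$ if $\Out(\sigma)\subset C_i$. For $z\in T_i\cap X$, let $P_i(z)$ be the set of neighbours of $C_i\cap\lk z$ in the complex $\lk z$. The following lemma is the heart of the paper.

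\begin{lemma}\label{Lem:Pocket}
For each pocket, $r_i\geq k-1$. If equality holds, then $C_i$ has one of the following types.
\begin{enumerate}
\item $T_i\sm X\cong O_{d-2}$, and $C_i$ covers every vertex of $X$.
\item $T_i\sm X=P_i(z)\cong O_{d-2}$ for every $z\in T_i\cap X$.
\item $T_i\sm X=E\sqcup\{w,w'\}$, where $O_{d-3}\cong E\subset N(u)$ and $w\in W$. Some $z\in X$ is adjacent to $w$, and both $z$ and $w$ are adjacent to all of $E$. Either $w'$ is not adjacent to $w$, or $w'\in W$ and the classes of $w$ and $w'$ are distinct and both meet $T_i\cap X$.
\item $T_i=X_i\sqcup Q_i\sqcup\{w_i\}$, where $Q_i$ is a hypersphere of $\lk u$ that meets $X$, the vertex $w_i\in W$ is adjacent to all of $Q_i$, and $X_i$ is a side of $Q_i$ consisting of vertices of $X$ covered by $C_i$.
\end{enumerate}
In types \textup{(3)} and \textup{(4)}, $|X|\geq2$ and $C_i$ covers a vertex or an edge of $X$.
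\end{lemma}

\begin{proof}
Write $T$, $r$ and $P(z)$ for $T_i$, $r_i$ and $P_i(z)$. We start with three observations.
\begin{enumerate}
\item[(a)] The set $P(z)$ lies in $T$, and separates $C_i\cap\lk z$ from $u$ in $\lk z$. So $|P(z)|\geq k-1$, with equality only if $P(z)\cong O_{d-2}$.
\item[(b)] If $\sigma$ is covered, then $\sigma$ and $\lk(u\sigma)$ lie in $T$, by Lemma~\ref{Lem:Basic}(1).
\item[(c)] If $\Out(\sigma)$ meets $C_i$ but $\sigma$ is not covered, then $\Out(\sigma)$ contains a vertex of $T\cap W$, because it is connected.
\end{enumerate}
Let $X'$ be the set of covered vertices, let $Q=(T\cap N(u))\sm X'$, and let $Z=Q\cap X$. Then $T=X'\sqcup Q\sqcup(T\cap W)$. Each vertex of $X'$ is a class by itself. By (c), each vertex of $Z$ has a neighbour in $T\cap W$. Therefore $r\geq|Q|$. If $r=|Q|$, then sending a vertex to its class is a bijection from $T\cap W$ to the set of classes meeting $Z$. In that case, write $w(z)$ for the vertex of $T\cap W$ in the class of $z\in Z$. It is the unique neighbour of $z$ in $T\cap W$.

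\smallskip
\emph{Case 1.} Some vertex is covered.

By (b), $Q$ separates $X'$ from $a$ in $\lk u$. So $r\geq|Q|\geq k-1$. Suppose that $r=k-1$. Then $Q$ is a hypersphere of $\lk u$, and $X'$ is one of its sides.

Let $z\in Z$, and let $E\cong O_{d-3}$ be its link in $Q$. We claim that $w(z)$ is adjacent to all of $E$. The set $T\cap\lk z$ separates $\lk z$, so it has $\widetilde H_{d-3}\neq0$. Deleting $w(z)$ from it leaves $T\cap\lk uz$. This is a proper subcomplex of the $(d-3)$-sphere $\lk uz$, as $z$ has a neighbour on the other side of $Q$. By Mayer--Vietoris, the link of $w(z)$ in $T\cap\lk z$ has $\widetilde H_{d-4}\neq0$. This link lies in $E$, because $X'$ has no neighbours in $W$. So it equals $E$, as claimed.

If some vertex of $T\cap W$ is adjacent to all of $Q$, then $Z$ is non-empty and lies in one class, and we have type (4). Suppose that there is no such vertex. Then $Z$ contains no edge $zz'$, since the claim would give $w(z)=w(z')$, and this vertex would be adjacent to all of $Q$. So $Z$ lies in a pair $\{z,z^*\}$ of opposite vertices of $Q$. If $Z=\emptyset$, then $T\cap W=\emptyset$ and $X=X'$, which is type (1). If $Z=\{z\}$, we have type (3), with $w=w(z)$ and $w'=z^*$. If $Z=\{z,z^*\}$, then $w(z)\neq w(z^*)$, and we have type (3) with these as $w$ and $w'$.

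\smallskip
\emph{Case 2.} No vertex is covered, but some edge $zz'$ is.

By (b), $Q$ contains $z$, $z'$ and the $(d-4)$-sphere $E=\lk uzz'$. So $r\geq|Q|\geq k-1$. If $r=k-1$, then $Q=\{z,z'\}\cup E$ and $E\cong O_{d-3}$. By (a), $P(z)$ is all of $E\cup\{z',w(z)\}$, and is isomorphic to $O_{d-2}$. So $w(z)$ is adjacent to all of $E$, but not to $z'$. The same holds with $z$ and $z'$ interchanged. Hence $w(z)$ and $w(z')$ are distinct, and so lie in distinct classes. It follows that $E\cap X=\emptyset$, and we have type (3).

\smallskip
\emph{Case 3.} No vertex or edge is covered.

Let $z\in T\cap X$. Let $A$ consist of $T\sm X$ together with the vertices of $T\cap X$ in the class of $z$. If $z'\in P(z)\cap X$, then $\Out(zz')$ meets $C_i$, and so $z'$ is in the class of $z$, by (c). Thus $P(z)\subset A\sm z$, and $r\geq|A|-1\geq k-1$. Suppose that $r=k-1$. Then $P(z')=A\sm z'\cong O_{d-2}$ for every $z'\in A\cap X$. If there were such a $z'$ other than $z$, then $z$ would be adjacent to every other vertex of $P(z')$, which is impossible. So $P(z)=T\sm X$, which is type (2).
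\end{proof}

\begin{corollary}\label{Cor:Excess}
Let $L$ be a flag manifold with $d\geq3$.
\begin{enumerate}
\item Every domain has non-negative excess, and every step has non-negative cost.
\item $\gamma_2(L)\geq\gamma_2(\lk p)\geq0$ for every vertex $p$.
\item If $H\subset V$ contains $N[v]$ for some vertex $v$, then $H$ spans at most $k|H|+\gamma_2(L)$ edges.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Lemmas~\ref{Lem:Cost} and~\ref{Lem:Pocket}, by induction on $d$ and then on $|C|$. Part (2) follows from \eqref{Eqn:Root}, by induction on $d$. In (3), each component $C$ of $V\sm H$ is a domain. Given a step $(C,u,X)$, the set $N(C)\cap\lk u$ separates $\lk u$, and so $|N(C)|\geq k$. Hence $e(C)\geq k|C|$. Now subtract these edges from $f_1\leq k|V|+\gamma_2(L)$.
\end{proof}

\section{The links of the vertices}\label{Sec:Links}

In this section, we prove Theorem~\ref{Thm:Links}. It amounts to an upper bound on the number of triangles, which we obtain by contracting a domain one edge at a time.

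Given a partition of $V$, say that two parts are \emph{adjacent} if an edge joins them, and that three parts \emph{span a triangle} if some triangle of $L$ has a vertex in each. A \emph{merge} replaces two adjacent parts by their union. A \emph{merging sequence} for a domain $C$ starts with the partition into singletons and merges parts within $C$, until $C$ is a single part.

\begin{definition}
The merge of $A$ and $B$ is \emph{good} if there are $d-2$ disjoint pairs of further parts, such that all $k-1$ of these parts are adjacent to both $A$ and $B$, and no pair spans a triangle both with $A$ and with $B$.
\end{definition}

\begin{proposition}\label{Prop:Merge}
Every domain $C$ has a merging sequence in which all but at most $\delta(C)$ merges are good.
\end{proposition}

\begin{proof}
We induct on $d$, and then on $|C|$. When $d=2$, every merge is good. For $d\geq3$, choose a step $(C,u,X)$, and proceed in four stages.

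\smallskip
\emph{Stage 1.} Merge each pocket $C_i$ into one part, using the inductive hypothesis. The pockets are pairwise distant, so these sequences do not affect one another.

\smallskip
\emph{Stage 2.} Consider the pockets of type (4). A vertex of $X_i$ has no neighbour in any other pocket. So the sets $X_i$ are pairwise distant, and miss every $Q_j$. Merge $X_i$ into one part, using the sequence that induction provides in $\lk u$. A good merge there is good in $L$, with $\{u\}$ and $C_i$ as the extra pair. Then merge $X_i$ with $C_i$. This merge is good, using the pairs of opposite vertices of $Q_i$.

\smallskip
\emph{Stage 3.} In $\lk u$, replace each $X_i$ by a cone vertex $x_i$. By Lemma~\ref{Lem:Cut}, the result is a flag sphere $L'$. The image $\overline X$ of $X$ is a domain of $L'$, and
\[ \delta_u(X)=\delta_{L'}(\overline X)+\sum_i\delta_u(X_i). \]
Follow the sequence that induction provides for $\overline X$, reading $X_i\cup C_i$ for $x_i$. We check that a good merge of $A$ and $B$ in $L'$ is good in $L$.

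The parts involved lie in the closed neighbourhood of $\overline X$. If three of them span a triangle in $L$, then they do so in $L'$. For if the triangle has a vertex in $C_i$, then its other two vertices lie in $Q_i$, and so span a triangle with $x_i$. It remains to find one more pair, and one member of it will be $\{u\}$. Take an edge of $L'$ from $A$ to $B$. If it has $x_i$ as an end, the other member is $\{w_i\}$. Otherwise it is an edge $\sigma$ of $X$. If $\Out(\sigma)$ meets a pocket $C_i$ of type (4), then $\sigma\subset Q_i$, and we again use $\{w_i\}$. If not, we use any part meeting $\Out(\sigma)$. In each case, the pair spans no triangle with $A$.

\smallskip
\emph{Stage 4.} Merge the remaining pockets into the part containing $X$, one at a time, starting with those of type (3). For types (1) and (2), the merge is good, using the pairs of opposite vertices of $T_i\sm X$. For type (3), we use the opposite pairs of $E$, together with $w$ and $w'$. This can fail only if $ww'$ is an edge that spans a triangle with the part containing $X$. The third vertex of this triangle is not in $X$, since $w$ and $w'$ are in distinct classes. It is not in a pocket $C_j$ of type (4), since $|T_j\cap W|=1$. So an earlier pocket of type (3) has the same vertices $w$ and $w'$. Each such repetition gives a new independent cycle in the graph of classes and pockets, so there are at most $\beta'$ of them. Any pocket with none of the four types has $r_i-k+1\geq1$.

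\smallskip
By Lemma~\ref{Lem:Cost}, at most $\delta(C)$ merges in all fail to be good.
\end{proof}

\begin{named}{Theorem~\ref{Thm:Links}}
For each $d\geq3$, there is a constant $c''_d$ such that every flag triangulation $L$ of a closed $(d-1)$-manifold satisfies $\sum_v\gamma_2(\lk v)\leq c''_d\,\gamma_2(L)^2$.
\end{named}

\begin{proof}
Denote the sum by $\Gamma(L)$. It is zero when $d=3$. In general,
\[ \Gamma=3f_2-2(k-2)f_1+2(d-1)(d-3)f_0. \]
We use this formula to define $\Gamma$ for a partition, by counting parts, adjacent pairs, and triples that span triangles.

Fix a vertex $p$, and apply Proposition~\ref{Prop:Merge} to $C=V\sm N[p]$. Its excess $\delta$ is at most $\gamma_2(L)$. For each merge, let $\nu$ be the number of further parts adjacent to both of the merged parts. The merge reduces $f_1$ by $1+\nu$, and so $\sum(\nu-k+1)=\delta$. Good merges have $\nu\geq k-1$. Hence the positive terms of this sum total at most $k\delta$.

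Call a merge \emph{regular} if it is good and $\nu=k-1$. There are at most $(k+1)\delta$ other merges, and their values of $\nu$ total at most $2k^2\delta$. Each of them reduces $f_2$ by at most $\nu+\binom{\nu}{2}$. So together they reduce $\Gamma$ by at most a constant times $\delta^2$. A regular merge reduces $f_2$ by at most $\nu+\binom\nu2-(d-2)=2(d-2)^2$, and so reduces $\Gamma$ by at most
\[ 6(d-2)^2-2(2d-5)(2d-3)+2(d-1)(d-3)=0. \]
By Lemma~\ref{Lem:Basic}(1), the final partition has the same counts as the suspension of $\lk p$. So its value of $\Gamma$ is $\Gamma(\lk p)+2\gamma_2(\lk p)$. The theorem follows by induction on $d$, using Corollary~\ref{Cor:Excess}(2).
\end{proof}

\section{Tight manifolds}\label{Sec:Tight}

A flag manifold is \emph{tight} if $\gamma_2=0$, and a vertex is \emph{tight} if its link is. In this section, we show that a region of tight vertices contains a non-trivial hypersphere, unless the manifold is a suspension. When $d=4$, every vertex is tight, and a different local condition is needed. We start with that.

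\subsection{Dimension three}
For a flag complex $K$, let $\kappa(K)=\sum_\sigma(-1/2)^{|\sigma|}$, where the sum includes the empty simplex. Then $\kappa=0$ for a 2-sphere and for the cone on it, and $\kappa=\gamma_2/16$ for a 3-manifold. Call $K$ \emph{positive} if it has two non-adjacent vertices and $\kappa(K)>0$.

\begin{lemma}\label{Lem:Positive}
A flag 3-manifold $L$ has at most $\gamma_2(L)$ pairwise distant positive full subcomplexes.
\end{lemma}

\begin{proof}
Let $b_i(K)$ be the $i$th $\ell^2$-Betti number of the right-angled Coxeter group of $K$. We use the following results of Davis and Okun \cite[Sections~7--11]{DavisOkun}, along with the weakly exact sequences of pairs and of Mayer and Vietoris.
\begin{itemize}
\item $\sum(-1)^ib_i(K)=\kappa(K)$, and $b_0(K)=0$ if $K$ has two non-adjacent vertices.
\item If $v$ has link $P$ in $K$, then $b_{i+1}(K,K\sm v)=b_i(v*P)=b_i(P)/2$.
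\item All the $b_i$ vanish for a flag 2-sphere. For a full subcomplex of a flag 2-sphere, they vanish when $i\geq2$.
\end{itemize}
Adding vertices one at a time, we see that $b_i(K,K')=0$ for $i\geq3$ and all full subcomplexes $K'\subset K$ of $L$. So $b_3(K)=b_4(K)=0$ and $b_2(K)\leq b_2(L)$.

Next, $b_1(L)=0$. To see this, associate to any subcomplex of $L$ the union of the cubes of the corresponding types in the Davis complex of $L$. Add the stars of the vertices in turn, with each vertex adjacent to an earlier one. Each star has no $\ell^2$-homology. It meets the earlier stars in a complex containing two non-adjacent vertices of $L$, which therefore has $b_0=0$. So $b_1$ remains zero, by Mayer--Vietoris.

Thus $b_2(L)=\kappa(L)=\gamma_2(L)/16$. A positive full subcomplex has $b_2\geq\kappa\geq1/16$. A union of distant full subcomplexes corresponds to a free product, for which $b_2$ is additive.
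\end{proof}

\subsection{Local and global structure}
We will prove the next two results together, by induction on $d$.

\begin{proposition}\label{Prop:Local}
Let $L$ be a flag manifold with $d\geq4$, and suppose that no vertex of $B_3(v_0)$ lies on a non-trivial hypersphere. If $d=4$, suppose that $B_4(v_0)$ has no positive full subcomplex. If $d\geq5$, suppose that every vertex of $B_3(v_0)$ is tight. Then $L$ is a suspension, with a pole in $B_2(v_0)$.
\end{proposition}

Call an ordered pair $(x,z)$ of non-adjacent vertices \emph{large} if, for each component of $\lk z\sm\Lambda(x,z)$, the set of its neighbours in $\lk z$ is a hypersphere of $\lk z$. The component is then a side of this hypersphere.

\begin{proposition}\label{Prop:Tight}
Let $d\geq4$.
\begin{enumerate}
\item A prime tight flag manifold is $O_{d-3}*\Sigma$, for a prime flag 2-sphere $\Sigma$.
\item A tight flag sphere is a PL sphere.
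\item A tight flag sphere other than $O_d$ has non-adjacent vertices $x,z$ and adjacent vertices $y,y'$, such that $\lk y$ and $\lk y'$ are suspensions with poles $x$ and $z$.
\item In a tight flag sphere, if $(x,z)$ is not large, then $\Lambda(x,z)\cong O_j*\sigma$, where $j\leq d-3$ and $\sigma$ is a possibly empty simplex.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{Prop:Tight}, given Proposition~\ref{Prop:Local} up to the same $d$]
A tight manifold has tight vertices, by Corollary~\ref{Cor:Excess}. When $d=4$, it has no positive full subcomplex, by Lemma~\ref{Lem:Positive}. So if it is prime, it is the suspension of a flag sphere, which is again prime and tight. This gives (1).

Hence, each piece of a tight sphere in Lemma~\ref{Lem:Pieces} is $O_{d-3}*\Sigma$, for a flag 2-sphere $\Sigma\not\cong O_3$. A connected sum of PL spheres is a PL sphere, which gives (2). For (3), take a piece with at most one cone vertex $c$. This vertex is octahedral, so it has degree four in $\Sigma$. Then $\Sigma\sm N[c]$ is connected and has at least two vertices. Let $yy'$ be an edge of it, or any edge of $\Sigma$ if there is no cone vertex. Let $x$ and $z$ be opposite vertices of $O_{d-3}$.

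For (4), note first that if $\Lambda(x,z)\cong O_j*\sigma$ with $j\geq d-2$, then $(x,z)$ is large. For $\Lambda(x,z)$ is then all of $\lk z$, a hypersphere of it, or the cone on such a hypersphere. We induct on the number of vertices. In $O_{d-3}*\Sigma$, a pair in $O_{d-3}$ is large. A pair in $\Sigma$ is large unless its common neighbours in $\Sigma$ form a simplex. So (4) holds for prime spheres.

Otherwise, cut along a non-trivial hypersphere $O$, giving smaller tight spheres $L_1$ and $L_2$. If $x$ and $z$ are on opposite sides, then $\Lambda(x,z)$ is a full subcomplex of $O$, and so has the form $O_j*\sigma$. If both lie in $O$, then $\Lambda(x,z)$ contains $O_{d-2}$. So the pair is large in $L_1$ and in $L_2$, and hence in $L$. In the remaining case, both lie in $L_1$, say, and $\Lambda(x,z)$ is the same in $L$ as in $L_1$. Passing from $L_1$ to $L$ either leaves $\lk z$ alone, or replaces the cone vertex by a connected set with the same neighbours. So the claim follows from that for $L_1$.
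\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Local}, given Proposition~\ref{Prop:Tight} for smaller $d$]
Suppose first that every vertex of $N[v_0]$ is octahedral. Then each $y\in N(v_0)$ has exactly one neighbour outside $N[v_0]$. By Lemma~\ref{Lem:Basic}(1), adjacent vertices $y$ have the same such neighbour. So $L$ is a suspension with pole $v_0$. We may therefore fix a vertex $v\in N[v_0]$ that is not octahedral. We assume that the conclusion fails, and seek a contradiction.

\smallskip
\emph{Case 1.} $d=4$.

Let $x\in B_2(v_0)$, and suppose that $\Lambda=\Lambda(x,z)$ has non-adjacent vertices $y$ and $t$. We claim that $\Lambda=\{y,t\}*P$, where $P$ is a possibly empty simplex or a path with two edges.

We have $\kappa(N[x]\cup z)=-\kappa(\Lambda)/2$, so $\kappa(\Lambda)\geq0$. Also $\Lambda\neq\lk x$. For a component $A$ of $\lk x\sm\Lambda$, the open simplices of $\lk x$ with a vertex in $A$ form a planar surface. Let $\chi_A\leq1$ be its Euler characteristic, and let $\ell_A$ be the number of triangles of $\lk x$ with exactly one vertex in $A$. Counting incidences between edges and triangles, and using $\kappa(\lk x)=0$, gives
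\[ \kappa(\Lambda)=\sum_A(4\chi_A-\ell_A)/8. \]
So some $A$ has $\ell_A\leq4\chi_A$. Its surface is a disc bounded by a walk of length at most four, or an annulus with a single vertex at each end. Either way, the set $Q$ of its neighbours in $\lk x$ has at most four vertices.

If $Q$ is a square, then $\{x,z\}*Q$ is the link of a vertex $w$. The sides of $Q$ in $\lk x$ are $A$ and $\{w\}$, and so $\Lambda=w*Q$. If $Q$ is not a square, then it does not separate $\lk x$, and so $\Lambda=Q$. Since $\kappa(\Lambda)\geq0$, it is two points, a path with two edges, or two triangles sharing an edge. This proves the claim.

Now let $xy$ be any edge in $B_2(v_0)$, whose link has length $\ell$, and let $K=N[x]\cup N[y]$. The union of the stars of $x$ and $y$ has $\kappa=(\ell-4)/16$. Any other simplex of $K$ contains an edge $zt$ for which $xyzt$ is a square. Apply the claim to $\Lambda(x,z)$ and $\Lambda(y,t)$. It shows that the link of $zt$ in $K$ is the complex $P$ of common neighbours of all four vertices. So no simplex contains two such edges, and each such edge adds $\kappa(P)/4\geq0$ to $\kappa(K)$. Since $K$ is not positive, $\ell=4$. In particular, every vertex of the 2-sphere $\lk v$ has degree four. So $v$ is octahedral, a contradiction.

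\smallskip
\emph{Case 2.} $d\geq5$.

Apply Proposition~\ref{Prop:Tight}(3) to $\lk v$, giving $x$, $z$, $y$ and $y'$. Let $\Lambda=\Lambda(x,z)$, whose vertices all lie in $B_3(v_0)$. For a simplex $\tau$ of $\Lambda$, write $\Lambda_\tau=\Lambda\cap\lk\tau$. Call $\tau$ \emph{interior} if $\Lambda_\tau=\lk z\tau$. The edges $vy$ and $vy'$ are interior. Call a vertex $q\in\Lambda$ \emph{large} if the pair $(x,z)$ is large in $\lk q$. In that case, $\Lambda_q$ is connected, because each of its complementary components in $\lk zq$ has the connected neighbourhood $O_{d-3}$.

If $s\in\Lambda$ is not large, then $\Lambda_s\cong O_j*\sigma$ with $j\leq d-4$, by Proposition~\ref{Prop:Tight}(4). No vertex link in this complex is a $(d-4)$-sphere, so no edge at $s$ is interior. Hence $v$, $y$ and $y'$ are large. Moreover, if $q$ is a large neighbour of $s$, then $s$ lies on one of the hyperspheres in $\Lambda_q$. So $\Lambda_{qs}$ contains $O_{d-4}$, which forces $j=d-4$ and $q\in\sigma$.

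\smallskip
\emph{Claim 1.} Every vertex of the component $\Lambda^0$ of $\Lambda$ containing $v$ is large.

Let $qq'q''$ be a triangle of large vertices, and suppose that $s\in\Lambda_{qq'}$ is not large. By the above and a count of dimensions, $\Lambda_s=O_{d-4}*qq'$. This copy of $O_{d-4}$ is all of $\lk zqq's$. Thus every neighbour of $s$ in $\lk zqq'$ lies in $\Lambda$ and is not large. This is impossible, since $\lk zqq'$ is connected and contains $q''$. So all of $\Lambda_{qq'}$ is large. As $\Lambda_q$ is connected, every edge of $\Lambda$ at $q$ lies in a triangle of large vertices. The claim follows, starting from $vyy'$.

\smallskip
\emph{Claim 2.} If $q\in\Lambda^0$ is not interior, then at most one edge at $q$ is interior. Its other end is octahedral, and has no interior neighbour.

Let $A_q$ be a component of $\lk zq\sm\Lambda$, with neighbourhood $E\cong O_{d-3}$. For $s\in E$, the connected set $A_q\cap\lk s$ lies in a component $A_s$ of $\lk zs\sm\Lambda$. The neighbourhood of $A_s$ is a copy of $O_{d-3}$ containing $q$ and the link of $s$ in $E$. So it has one further vertex $q_s$, opposite to $q$. If $s,s'\in E$ are adjacent, then $A_s\cap\lk s'$ and $A_{s'}\cap\lk s$ are components of $\lk zss'\sm\Lambda$, by Lemma~\ref{Lem:Basic}(3). They share a vertex of $A_q$, so they coincide. Comparing their neighbourhoods gives $q_s=q_{s'}$.

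Hence all the $q_s$ equal one vertex $q^*$. The hypersphere $\{x,z\}*\{q,q^*\}*E$ is trivial, so it is the link of a vertex $w\in\Lambda$. The sides of $E$ in $\lk zq$ are then $A_q$ and $\{w\}$. Thus $\Lambda_q=w*E$, and only $qw$ can be an interior edge at $q$. None of $q$, $q^*$ and the vertices of $E$ is interior. This proves the claim.

\smallskip
Since two edges at $v$ are interior, Claim~2 implies that $v$ is interior. As $L$ is not a suspension with pole $z$, some vertex of $\Lambda^0$ is not interior. Let $q$ be one closest to $v$ in $\Lambda^0$, and let $w$ precede it on a shortest path. Then $w$ and the edge $qw$ are interior. By Claim~2, $w$ is octahedral and has no interior neighbour. So $w=v$, which contradicts the choice of $v$.
\end{proof}

\section{Reduced regions}\label{Sec:Regions}

Say that $R\subset V$ is \emph{reduced} if none of its vertices lies on an admissible edge or on a non-trivial hypersphere. The main result of this section is as follows.

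\begin{theorem}\label{Thm:Region}
Let $L$ be a flag manifold with $d\geq4$, or a flag 2-sphere. Suppose that $\gamma_2(L)\leq b$, and let $R$ be a reduced set with $|N(R)|\leq b$. Then $|R|$ is at most a polynomial in $b$ that depends only on $d$.
\end{theorem}

We induct on $d$. Suppose that $L$ is a 2-sphere. Each vertex of $R$ lies on a square, which is trivial, and so it has a neighbour $w$ of degree four. If $w\in R$, then $w$ in turn has a neighbour $w'$ of degree four, and $ww'$ lies in a square. This square is the link of both common neighbours of $w$ and $w'$, so $L\cong O_3$. Hence $|R|\leq\max(6,4b)$.

For the rest of the section, $d\geq4$ and the theorem is known for smaller $d$. Fix $D\geq2d-2$, and call a vertex \emph{low} if it lies in $R$ and has degree at most $D$. A quantity is \emph{bounded} if it is at most a polynomial in $b$ and $D$ that depends only on $d$. We will show that each vertex has boundedly many low neighbours.

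Fix any vertex $p$. For $u\in N(p)$, let $X(u)=N(u)\sm N[p]$, which is non-empty and connected. Call a step $(C,u,X)$ \emph{clean} if $u$ is a low neighbour of $p$, $C\subset V\sm N[p]$, $X=X(u)$, and $N(X)\sm C\subset N(p)$. For a clean step, we take $a=p$. Then $W$ and the sets $T_i\sm X$ lie in $N(p)$. The squares containing $pu$ are exactly the cycles $puzt$ with $z\in X$ and $t\in W$. Since $pu$ is not admissible, $W\neq\emptyset$.

\begin{lemma}\label{Lem:Clean}
Let $C_i$ be a pocket of a clean step. Then $C_i$ does not have type \textup{(1)} or \textup{(4)}. If it has type \textup{(2)}, then $T_i\cap R=\emptyset$. If it has type \textup{(3)}, then $u$ is not octahedral, and $p$ and $u$ have an octahedral common neighbour.
\end{lemma}

\begin{proof}
Type (1) would force $W=\emptyset$.

In type (4), the hypersphere $\{u,w_i\}*Q_i$ contains $u$, so it is the link of a vertex. This vertex is a whole side of $Q_i$ in $\lk u$, and is adjacent to $w_i$. So the side is not $X_i$, and must be the one containing $p$. But $p$ is not adjacent to the vertices of $Q_i\cap X$.

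In type (2), suppose that $T_i$ meets $R$. Then for some $z\in T_i\cap X$, the hypersphere $\{p,z\}*P_i(z)$ is the link of a vertex $w$. The sides of $P_i(z)$ in $\lk z$ are $C_i\cap\lk z$ and $\{w\}$, and so $w=u$. Then $X=\{z\}$ and $W=\emptyset$, a contradiction.

In type (3), $|X|\geq2$, so $u$ is not octahedral. The hypersphere $\{p,z\}*\{u,w\}*E$ is trivial, so it is the link of an octahedral common neighbour of $p$ and $u$.
\end{proof}

\begin{lemma}\label{Lem:Common}
For each $z\notin N[p]$, the number of low vertices in $\Lambda=\Lambda(p,z)$ is bounded.
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ contains a low vertex $u$. Let $R'$ be the set of $w\in\Lambda\cap R$ with $X(w)=\{z\}$. We first bound the number of vertices $w$ in $(\Lambda\cap R)\sm R'$.

Consider the clean step $(V\sm N[p],u,X)$, where $X=X(u)$. Its cost is at most $b$, by \eqref{Eqn:Root}. At most $D+1$ of our vertices $w$ lie in $N[u]$, and the others lie in $W$. Since $X(w)$ is connected, $w$ and $z$ have a common neighbour outside $N[p]$. If this lies in $X$, then $w$ has two neighbours in $X$. At most $\beta+|X|\leq b+D$ vertices of $W$ have this property. Otherwise, $w$ lies in some $T_i\sm X$. By Lemma~\ref{Lem:Cost}, the pockets with $r_i\geq k$ account for at most $\sum r_i\leq kb$ such vertices. By Lemma~\ref{Lem:Clean}, the other relevant pockets have type (3). Each of these covers a vertex or edge of $X$, so there are at most $D^2$ of them, and each has $|T_i\cap W|\leq2$. Thus $|(\Lambda\cap R)\sm R'|$ is bounded.

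Let $S$ be the set of neighbours of $R'$ in $\lk p$. By Lemma~\ref{Lem:Basic}(1), it lies in $\Lambda$. So it lies in $N(R)\cup((\Lambda\cap R)\sm R')$, and $|S|$ is bounded. We next show that deleting boundedly many vertices from $R'$ leaves a reduced subset of $\lk p$.

Suppose that $x\in R'$ lies on a non-trivial hypersphere $\{x,x^*\}*E$ of $\lk p$. If $x^*\in\Lambda$, then its join with $\{p,z\}$ is a non-trivial hypersphere of $L$, which is impossible. So $x^*\notin\Lambda$, and hence $E\subset S$. There are boundedly many choices of $E$. For each, the common neighbours of $\{p,z\}*E$ lie on an induced cycle. Any two non-adjacent ones in $R$ complete a trivial hypersphere, and so are at distance two on this cycle. So at most five of them lie in $R$.

Suppose that $x\in R'$ lies on an edge $xy$ that is admissible in $\lk p$. It lies in a square $xyy't$ of $L$. Neither $y'$ nor $t$ is $p$ or $z$. So $t\in\lk p$ and $y'\notin N[p]$, which implies that $y,t\in S$. Since $xy$ is admissible in $\lk p$, the vertex $x$ is adjacent to every other common neighbour of $y$ and $t$ in $\lk p$. So, for given $y$ and $t$, these vertices $x$ form a simplex. There are therefore at most $d|S|^2$ of them.

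Delete the vertices of these two kinds from $R'$. What remains is a reduced subset of $\lk p$, with boundedly many neighbours. Since $\gamma_2(\lk p)\leq b$, its size is bounded, by the inductive hypothesis.
\end{proof}

\begin{lemma}\label{Lem:Low}
The number of low neighbours of $p$ is bounded.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Common}, each vertex lies in $X(u)$ for boundedly many low $u\in N(p)$. In particular, all but boundedly many low neighbours $u$ have $X(u)\cap N(R)=\emptyset$, and so $X(u)\subset R$. Among those with $X(u)\subset R$, let $U$ consist of the ones that are octahedral or have no octahedral neighbour in $N(p)$. Each of the others is adjacent to an octahedral vertex of $N(p)$, which has degree $2d-2$ and is either low or in $N(R)$. So it suffices to bound $|U|$.

Choose greedily a subset of $U$ for which the sets $X(u)$ are pairwise disjoint. This divides the size by at most a bounded factor. Apply Corollary~\ref{Cor:Excess}(3) to the union of these sets with $N[u]$, for one low vertex $u$. It shows that, on average, each set is adjacent to boundedly many others. So by Tur\'an's theorem, after dividing by another bounded factor, we obtain $u_1,\dots,u_t\in U$ for which the sets $X(u_j)$ are pairwise distant. We will show that $t\leq\max(1,b)$.

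Suppose that $t\geq2$. Starting from $V\sm N[p]$, remove $X(u_1),\dots,X(u_t)$ in turn. The $j$th removal is a clean step, applied to the component that contains $X(u_j)$ at that time. It has a pocket, because $V\sm N[p]$ is connected and the sets are distant. By Lemma~\ref{Lem:Clean} and the definition of $U$, this pocket has none of the four types. So the step costs at least one. The total cost is at most $\delta(V\sm N[p])\leq b$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Region}]
We may assume that $|R|\geq2b+1$. Applying Corollary~\ref{Cor:Excess}(3) to $N[R]$, the degrees of the vertices of $R$ total at most $6k|R|$.

We choose numbers $D_0\leq\dots\leq D_4$, each at most a polynomial in $b$. Let $R_j$ be the set of vertices $v$ such that all the vertices of $B_j(v)$ lie in $R$ and have degree at most $D_j$. Set $D_0=12k$, so that $|R_0|\geq|R|/2$. Given $D_j$, apply Lemma~\ref{Lem:Low} with $D=D_j$. It shows that any one vertex of $L$ lies in $B_{j+1}(v)$ for at most $M_j$ vertices $v\in R_j$, where $M_j\geq D_j$ is at most a polynomial in $b$. Set $D_{j+1}=600kM_j$. If $v\in R_j\sm R_{j+1}$, then $B_{j+1}(v)$ contains a vertex of $N(R)$, or a vertex of $R$ with degree more than $D_{j+1}$. Hence
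\[ |R_j\sm R_{j+1}|\leq M_j\big(b+6k|R|/D_{j+1}\big)=M_jb+|R|/100. \]
It therefore suffices to bound $|R_4|$ by a polynomial in $b$.

If $v,v'\in R_4$ and the balls $B_4(v)$ and $B_4(v')$ are not distant, then $v$ and $v'$ are joined by a path of length at most nine whose vertices have degree at most $D_4$. So we can choose at least $|R_4|/D_4^{10}$ vertices of $R_4$ with pairwise distant balls.

If Proposition~\ref{Prop:Local} applies at one of these vertices, then $L$ has at most $D_4+2$ vertices, and we are done. Suppose that it applies at none. When $d=4$, each ball then has a positive full subcomplex, and so there are at most $b$ balls, by Lemma~\ref{Lem:Positive}. When $d\geq5$, each ball contains a vertex that is not tight, and so there are at most $c''_db^2$ balls, by Theorem~\ref{Thm:Links}.
\end{proof}

\section{Minimal triangulations and finiteness}\label{Sec:Finiteness}

In this section, we prove Theorems~\ref{Thm:Finite}, \ref{Thm:Complexity} and~\ref{Thm:Minimal}. The following lemma controls the number of tight pieces.

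\begin{lemma}\label{Lem:Chain}
Any tight piece in Lemma~\ref{Lem:Pieces} with at most two cone vertices has an admissible edge that does not lie in $N[c]$ for any cone vertex $c$.
\end{lemma}

\begin{proof}
If the piece is the join of $O_{d-2}$ with a cycle, then the cycle has length at least five and contains the cone vertices. All its edges are admissible, and one of them contains no cone vertex. This is the required edge.

Otherwise, by Proposition~\ref{Prop:Tight}(1), the piece is $O_{d-3}*\Sigma$, where $\Sigma$ is a prime 2-sphere that is not a suspension. The cone vertices lie in $\Sigma$ and have degree four there. An edge of $\Sigma$ is admissible in the piece unless it lies in the link of a vertex of degree four.

No two vertices $w$ and $w'$ of degree four are adjacent in $\Sigma$. For suppose that they are, with common neighbours $q,q'$ and remaining neighbours $x,x'$. If $x$ and $x'$ are adjacent, then $\Sigma\cong O_3$. If not, the square $qxq'x'$ is trivial, and $\Sigma$ is the suspension of a pentagon.

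So, if some vertex of degree four is not a cone vertex, any edge of $\Sigma$ at this vertex will do. Otherwise, at most two vertices have degree four. Then Euler's formula shows that $\Sigma$ has at least $10$ vertices and $24$ edges. At most $16$ of these edges lie in the stars of the cone vertices, and any other edge will do.
\end{proof}

\begin{named}{Theorem~\ref{Thm:Minimal}}
For each $d\geq4$, there is a constant $c'_d$ with the following property. Let $L$ be a flag triangulation of a closed $(d-1)$-manifold, with $\alpha$ admissible edges. Suppose that every hypersphere separates $L$. Then $L$ has at most $(\gamma_2(L)+\alpha+2)^{c'_d}$ vertices.
\end{named}

\begin{proof}
We may assume that $L\not\cong O_d$. Decompose it as in Lemma~\ref{Lem:Pieces}, and write $g=\gamma_2(L)$. The values of $\gamma_2$ for the pieces are non-negative and add up to $g$. So at most $g$ pieces are not tight. By Lemmas~\ref{Lem:Chain} and~\ref{Lem:Pieces}(3), at most $\alpha$ tight pieces have valence at most two in the tree. Hence there are at most $2(g+\alpha)$ pieces.

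In a given piece, let $S$ consist of the ends of its admissible edges. By Lemma~\ref{Lem:Pieces}(3),
\[ |S|\leq2\alpha+2(g+\alpha)(2d-1). \]
If the piece is the join of $O_{d-2}$ with a cycle, then $S$ contains the cycle. If the piece is prime, then the complement of $S$ is reduced, and Theorem~\ref{Thm:Region} applies. In both cases, its number of vertices is at most a polynomial in $g+\alpha$. Summing over the pieces proves the theorem.
\end{proof}

\begin{named}{Theorem~\ref{Thm:Complexity}}
For each $d\geq4$, there is a constant $c_d$ such that every closed triangulated $(d-1)$-manifold $M$ satisfies
\[ \frac{\gamma(M)}{d^2(d!)^2}\leq\Delta(M)\leq(\gamma(M)+2)^{c_d}. \]
\end{named}

\begin{proof}
The first inequality is straightforward. The second barycentric subdivision of a gluing of $\Delta(M)$ simplices is a flag complex with $(d!)^2\Delta(M)$ facets. It satisfies $\gamma_2\leq f_1\leq d^2(d!)^2\Delta(M)$.

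For the second, write $g=\gamma(M)$. We maintain a flag manifold $L$, a set $S$ of its vertices, and a gluing $\mathcal T$ of simplices that is PL homeomorphic to $M$. These are required to satisfy two conditions.
\begin{enumerate}
\item The simplices of $\mathcal T$ are some of the facets of $L$, including all those with a vertex outside $S$.
\item If two facets of $L$ share a codimension one face that has a vertex outside $S$, then they are glued along this face in $\mathcal T$, as they are in $L$.
\end{enumerate}
Initially, $L=\mathcal T$ is a flag triangulation of $M$ with $\gamma_2(L)=g$, and $S=\emptyset$. We perform the following two moves for as long as possible.

First, if $L$ has a non-separating hypersphere $O$, cut along it, as in Lemma~\ref{Lem:Cut}. Replace $S$ by the union of $S\sm O$, both copies of $O$, and the two cone vertices. Leave $\mathcal T$ unchanged. The two conditions still hold.

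Second, if $L$ has an admissible edge $xy$ where $x\notin S$ is tight, contract $x$ onto $y$. The link of $x$ is a PL sphere, either by Proposition~\ref{Prop:Tight}(2) or because it is a 2-sphere. So Lemma~\ref{Lem:Contract} applies. By the two conditions, all the facets containing $x$ appear in $\mathcal T$, and they are glued along the interior faces of the ball $N[x]$ just as in $L$. We retriangulate this ball in $\mathcal T$ too. Since its boundary is unchanged, this preserves the PL homeomorphism type of $\mathcal T$ and the two conditions.

Neither move increases $\gamma_2(L)$. The first decreases it, and so occurs at most $g$ times. The second decreases the number of vertices. Hence the process stops, with $|S|\leq(4d-2)g$. At that point, every hypersphere separates. Also, each end of an admissible edge either lies in $S$ or is not tight. By Theorem~\ref{Thm:Links}, there are at most $((4d-2)g+c''_dg^2)^2$ admissible edges. So by Theorem~\ref{Thm:Minimal}, the number $n$ of vertices of $L$ is at most a polynomial in $g$. As $\mathcal T$ has at most $n^d$ simplices, this proves the theorem.
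\end{proof}

There are only finitely many ways to glue a bounded number of simplices. So Theorem~\ref{Thm:Finite} follows at once.

\end{document}
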